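\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Weinstock inequalities in hyperbolic space]{Weinstock inequalities in hyperbolic space:\\ the full harmonic mean and mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that geodesic balls in $\HH^n$, $n\ge3$, uniquely maximize the harmonic mean of the first $n$ nonzero Steklov eigenvalues under a boundary area constraint, in a class containing all convex, star-shaped mean convex, and outward-minimizing domains. For $n\ge12$ we prove the Weinstock inequality for every smooth bounded mean convex domain, with no global hypothesis. For $5\le n\le11$ the same holds when the boundary area is large. No curvature flow is used.
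\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\HH^n$ be a bounded domain with Lipschitz boundary $\Sigma$ and exterior unit normal $\nu$. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the numbers $\sigma$ for which
\[
 \Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\Sigma
\]
has a solution $u\not\equiv0$. They are the min--max values of $\int_\Omega|\nabla u|^2\dd v/\int_\Sigma u^2\dd\mu$. We write
\[
 \bar\sigma_k(\Omega):=\Big(\frac1k\sum_{i=1}^k\frac1{\sigma_i(\Omega)}\Big)^{-1},
 \qquad\text{so that}\qquad \sigma_1=\bar\sigma_1\le\bar\sigma_2\le\cdots,
\]
and we let $\Omega^*$ be a geodesic ball with $|\partial\Omega^*|=|\Sigma|$. The Weinstock inequality is the assertion
\begin{equation}\label{eq:W}
 \sigma_1(\Omega)\le\sigma_1(\Omega^*).
\end{equation}

The Euclidean version of \eqref{eq:W} is due to Weinstock \cite{Weinstock} for simply connected planar domains. In higher dimensions it fails for some contractible domains \cite{FS}. It holds for convex domains by Bucur--Ferone--Nitsch--Trombetti \cite{BFNT}, and for star-shaped mean convex domains by Kwong--Wei \cite{KW}.

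The hyperbolic problem was raised for convex domains in \cite[Open Question~4.27]{CGGS}. Gu--Li--Wan \cite{GLW} solved it for $n\ge4$. The case $n=3$ was solved by Sun--Wang--Wang \cite{SWW} and by Gu--Li--Wan \cite{GLW2}. These papers treat star-shaped mean convex domains, and an estimate of Verma \cite{Verma} lets them replace $\sigma_1(\Omega)$ by $\bar\sigma_{n-1}(\Omega)$. Gao--Wei--Zhou \cite{GWZ} extended \eqref{eq:W}, in $\mathbb R^n$ and in $\HH^n$, to smooth outward-minimizing domains, meaning that no bounded superset has smaller perimeter. All of these higher-dimensional proofs use inverse mean curvature flow.

Two questions remain. Since $\sigma_1(\Omega^*)$ has multiplicity $n$, does the inequality hold for $\bar\sigma_n$? And is mean convexity enough by itself? We answer the first in every dimension, under the condition
\begin{equation}\label{eq:ball}
 |\Sigma\cap B_p(t)|\le|\partial B_p(t)\setminus\Omega|
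 \qquad\text{for all }p\in\HH^n\text{ and a.e. }t>0,
\end{equation}
where $B_p(t)$ is the open geodesic ball. Convex, star-shaped mean convex, and outward-minimizing domains all satisfy \eqref{eq:ball}; see Lemma~\ref{lem:classes}.

\begin{theorem}\label{thm:A}
Let $n\ge3$ and let $\Omega\subset\HH^n$ be a bounded Lipschitz domain satisfying \eqref{eq:ball}. Then
\begin{equation}\label{eq:A}
 \sum_{i=1}^{n}\frac1{\sigma_i(\Omega)}\ge\frac n{\sigma_1(\Omega^*)},
\end{equation}
with equality exactly for geodesic balls.
\end{theorem}

The number of terms is optimal: $\bar\sigma_{n+1}(\Omega)\le\sigma_1(\Omega^*)$ is false for the ball itself.

Our second theorem removes the global hypothesis. A smooth domain is called mean convex if the mean curvature $H$ of $\Sigma$ with respect to $\nu$ is nonnegative. Such a domain can be far from satisfying \eqref{eq:ball}, as thin tubes around densely coiled curves show.

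\begin{theorem}\label{thm:B}
Let $n\ge12$ and let $\Omega\subset\HH^n$ be a smooth bounded mean convex domain. Then
\[
 \sigma_1(\Omega)\le\bar\sigma_{n-1}(\Omega)\le\sigma_1(\Omega^*),
\]
and the second inequality is strict unless $\Omega$ is a geodesic ball. For $5\le n\le11$ the same is true whenever $|\Sigma|$ exceeds an explicit constant depending only on $n$.
\end{theorem}

\begin{remark}
We do not settle the general mean convex case for $n=3,4$, or for $5\le n\le11$ below the area threshold. The number $12$ comes from our constants, and we know of no counterexample in any dimension.
\end{remark}

The proofs also give Brock's fixed-volume inequality in $\HH^n$ with all $n$ terms, and a Euclidean form of Theorem~\ref{thm:B}. See Propositions~\ref{prop:brock} and~\ref{prop:euclid}.

\begin{remark}\label{rem:idea}
For Theorem~\ref{thm:A}, a layer-cake argument (Lemma~\ref{lem:layer}) replaces the flow. We keep the full mass and stiffness matrices of the trial functions, as He--Li--Tang \cite{HLT} and You--Zhang \cite{YZ} do for the Neumann problem. We compare radial densities by a single crossing, as in \cite{SWW}; see also \cite{GLW2}. The new choices are to use the mass matrix as an angular weight and to fix the comparison radius by the boundary moment.

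For Theorem~\ref{thm:B}, we observe that a counterexample must omit a point near its center of mass, and that the gain from doing so is superexponentially small in $n$. Mean convexity forces the complement to spread out from that point (Proposition~\ref{prop:density}), and this costs more than is gained.
\end{remark}

Section~\ref{sec:prelim} sets up the radial functions and the trial space. Sections~\ref{sec:cross} and~\ref{sec:density} prove the crossing and density estimates. The two theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:further} gives the further consequences.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$. Given an origin $O$, we use polar coordinates $(r,\theta)$ with $\theta\in\mathbb S^{n-1}\subset\mathbb R^n$. The ball and sphere of radius $r$ about $O$ are $B(r)$ and $S(r)$. Put $\omega=|\mathbb S^{n-1}|$, $\lambda=\sinh r$, $h=(n-1)\lambda'/\lambda$, and
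\[
 \varphi=\frac{|B(r)|}{|S(r)|},\qquad
 \sigma=\frac{\varphi'}{\varphi},\qquad
 \E=(\varphi')^2+(n-1)\frac{\varphi^2}{\lambda^2},\qquad
 m=\dv(\varphi^2\partial_r)=\varphi^2(h+2\sigma).
\]
By \cite{BS}, $\sigma_1(B(r))=\dots=\sigma_n(B(r))=\sigma(r)$. From $\varphi'=1-h\varphi$ we get $m=\varphi(1+\varphi')$ and
\begin{equation}\label{eq:ode}
 (\lambda^{n-1}\varphi')'=(n-1)\lambda^{n-3}\varphi,\qquad
 \sigma'+h\sigma=\frac{n-1}{\lambda^2}-\sigma^2,\qquad
 m'=(\varphi')^2+\E.
\end{equation}
Moreover $\E=\dv(\varphi\varphi'\partial_r)$, so
\begin{equation}\label{eq:Eball}
 \int_{B(s)}\E\dd v=\sigma(s)\varphi(s)^2|S(s)|.
\end{equation}

Parts (i) and (iii) of the next lemma are essentially in \cite[Section~3]{GLW}. We give a short proof of all parts.

\begin{lemma}\label{lem:radial}
Write $t=\tanh r$. On $(0,\infty)$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi'$, $\varphi/\lambda$ and $\E$ are positive and strictly decreasing, and $m$ is strictly increasing.
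\item $t\le n\varphi\le t\big(1+\frac{t^2}{n-1}\big)$.
\item $\lambda\lambda'\sigma$ increases from $1$. Hence $\lambda^2\sigma$ and $|S(r)|\sigma$ are strictly increasing.
\item $\lambda\sigma$ strictly decreases from $1$. Hence $\sigma'<0$ and $\varphi'<\varphi/\lambda$.
\item $m/(\lambda\E)$ is increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $\varphi'>0$ and $m'>0$. Solving $\varphi'=1-(n-1)\varphi/t$ by a power series gives
\[
 \varphi=\sum_{j\ge0}a_jt^{2j+1},\qquad a_0=\frac1n,\qquad a_j=\frac{2j-1}{n+2j}\,a_{j-1}>0.
\]
Thus $\varphi/t$ is a strictly increasing convex function of $t^2$ starting at $1/n$. It stays below $1/(n-1)$ because $\varphi'>0$. This gives (ii) and shows that $\varphi'$ strictly decreases. Also $(\varphi/\lambda)'=(\varphi'-\varphi/t)/\lambda<0$, which completes (i). Since the coefficients are positive, $\log\varphi$ is convex in $\log t$. Its derivative in that variable is $\lambda\lambda'\sigma$, and (iii) follows.

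Let $z=\lambda\sigma$ and $u=\lambda z'$. By \eqref{eq:ode}, $u=n-1-z^2-(n-2)\lambda'z$. Hence $u(0+)=0$ and
\[
 u'=-\big(2z+(n-2)\lambda'\big)\frac u\lambda-(n-2)\lambda z.
\]
So $u'<0$ wherever $u\ge0$. This forces $u<0$ and proves (iv). Finally,
\[
 \frac m{\lambda\E}=\frac{(n-1)\lambda'+2z}{n-1+z^2}.
\]
The denominator decreases. The numerator increases, because $z'\ge-tz\ge-\lambda$ by (iii) and (iv).
\end{proof}

We use Weinberger's trial functions \cite{Weinberger}, with the profile possibly truncated from below. For $F=\max\{\varphi,\kappa\}$, where $\kappa\ge0$ is a constant, set $\E_F=(F')^2+(n-1)F^2/\lambda^2$ and
\[
 M=\int_\Sigma F^2\,\theta\otimes\theta\dd\mu,\qquad
 K=\int_\Omega\Big((F')^2\,\theta\otimes\theta+\frac{F^2}{\lambda^2}(I-\theta\otimes\theta)\Big)\dd v.
\]
These are the mass and stiffness matrices of the functions $F\theta_i$, which lie in $H^1(\Omega)$ since $n\ge3$. Both are positive definite. Call $O$ an \emph{$F$-center} if $\int_\Sigma F\theta\dd\mu=0$. An $F$-center exists: take a minimum point of the proper $C^1$ function $q\mapsto\int_\Sigma\Phi(\dist(q,\cdot))\dd\mu$, where $\Phi'=F$. For $F=\varphi$, the second estimate below is Verma's \cite{Verma}.

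\begin{proposition}\label{prop:trial}
If $O$ is an $F$-center of a bounded Lipschitz domain $\Omega$, then
\begin{align}
 \bar\sigma_n(\Omega)\,(\tr M)^2&\le n\tr(KM),\label{eq:trialn}\\
 \bar\sigma_{n-1}(\Omega)\int_\Sigma F^2\dd\mu&\le\int_\Omega\E_F\dd v.\label{eq:trialn1}
\end{align}
\end{proposition}

\begin{proof}
Let $\alpha_1\ge\dots\ge\alpha_n$ be the eigenvalues of $K^{-1/2}MK^{-1/2}$. The min--max principle gives $\alpha_i\le1/\sigma_i(\Omega)$. So \eqref{eq:trialn} follows from the Cauchy--Schwarz inequality $(\tr M)^2\le\tr(K^{-1}M)\tr(KM)$.

In a corresponding orthonormal eigenbasis, $\tr M=\sum_i\alpha_iK_{ii}$. Since $0\le F'\le F/\lambda$, we have $0\le K_{ii}\le\int_\Omega F^2\lambda^{-2}\dd v\le\tr K/(n-1)$. Therefore $\tr M\le\frac{\tr K}{n-1}\sum_{i=1}^{n-1}\alpha_i$, which gives \eqref{eq:trialn1}.
\end{proof}

\begin{lemma}\label{lem:classes}
A bounded domain satisfies \eqref{eq:ball} in each of these cases: it is convex; it is Lipschitz and outward-minimizing; it is smooth, mean convex and star-shaped, that is, $\langle\partial_r,\nu\rangle>0$ for some origin in $\Omega$.
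\end{lemma}

\begin{proof}
Let $B$ be an open ball. If $\Omega$ is convex, the nearest point projection onto $\overline\Omega$ is $1$-Lipschitz. The image of $\partial B\setminus\Omega$ contains $\Sigma\cap B$, as one sees by following exterior normal rays.

If $\Omega$ is outward-minimizing, comparison with $\Omega\cup B$ gives $|\Sigma|\le|\Sigma\setminus B|+|\partial B\setminus\Omega|$.

In the last case, use the Poincar\'e ball about the star center. At $y\in\Sigma$ we have $H=\frac12(1-|y|^2)H_0+(n-1)\,y\cdot\nu_0$, where $H_0$ and $\nu_0$ are Euclidean. The dilates $c\Sigma$, $c\ge1$, foliate $\HH^n\setminus\Omega$, and their mean curvature at $cy$ is
\[
 \alpha H+(n-1)(c-\alpha)\,y\cdot\nu_0\ge0,\qquad \alpha=\frac{1-c^2|y|^2}{c(1-|y|^2)}\in(0,1].
\]
So their unit normal field has nonnegative divergence. Integrating this divergence over $B\setminus\Omega$ gives \eqref{eq:ball}.
\end{proof}

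\section{Crossing estimates}\label{sec:cross}

For $s>0$ write $[f]_s:=\int_\Omega f\dd v-\int_{B(s)}f\dd v$. We say that $f$, not necessarily radial, \emph{crosses at $s$} if it is positive for $0<r<s$ and negative for $r>s$. In that case
\begin{equation}\label{eq:cross}
 [f]_s=-\int_{\Omega\triangle B(s)}|f|\dd v\le0.
\end{equation}
For Lipschitz $\Omega$, equality forces $\Omega=B(s)$.

The first lemma is the only place where \eqref{eq:ball} is used.

\begin{lemma}\label{lem:layer}
If $\Omega$ satisfies \eqref{eq:ball}, then for every origin and every $s>0$,
\[
 [(\varphi^2)']_s\le\int_\Sigma\big(\varphi^2-\varphi(s)^2\big)\dd\mu.
\]
\end{lemma}

\begin{proof}
The field $(\varphi^2-\varphi(s)^2)_+\partial_r$ has divergence at least $(\varphi^2)'$ outside $B(s)$. Hence
\[
 \int_\Sigma(\varphi^2-\varphi(s)^2)_+\dd\mu\ge\int_{\Omega\setminus B(s)}(\varphi^2)'\dd v.
\]
By Fubini's theorem and \eqref{eq:ball},
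\[
 \int_\Sigma(\varphi(s)^2-\varphi^2)_+\dd\mu=\int_0^s(\varphi^2)'(t)\,|\Sigma\cap B(t)|\dd t
 \le\int_{B(s)\setminus\Omega}(\varphi^2)'\dd v.
\]
Subtracting proves the lemma.
\end{proof}

Next we treat the radial and angular parts of the energy separately.

\begin{lemma}\label{lem:two}
Let $s>0$ and $\varepsilon\in\{0,1\}$, and put
\[
 \Psi_1=n(\varphi')^2-\varepsilon\sigma(s)(\varphi^2)',\qquad
 \Psi_2=n\frac{\varphi^2}{\lambda^2}-\varepsilon\sigma(s)(\varphi^2)',\qquad
 c_j=\frac{\Psi_j(s)}{m(s)}.
\]
Then $0<c_1<c_2$, and $\Psi_j-c_jm$ crosses at $s$ for $j=1,2$.
\end{lemma}

\begin{proof}
We have
\[
 \frac{\Psi_1}m=\frac{(\varphi')^2}m\Big(n-2\varepsilon\frac{\sigma(s)}\sigma\Big),\qquad
 \frac{\Psi_2}m=\frac{\varphi^2}{\lambda^2m}\big(n-2\varepsilon\sigma(s)\lambda^2\sigma\big).
\]
By Lemma~\ref{lem:radial}, the first factor of each product is positive and strictly decreasing. The second is nonincreasing, and it is at least $n-2>0$ at $r=s$. So each product is larger than its value at $s$ for $r<s$, and smaller for $r>s$. Finally, $c_1<c_2$ because $\varphi'<\varphi/\lambda$.
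\end{proof}

For Theorem~\ref{thm:B} we need a truncated profile. Fix $R>0$, set $T=\tanh R$, and define $\gamma$ and $r_0\in(0,R)$ by
\begin{equation}\label{eq:gamma}
 \gamma=-\frac{\sigma'(R)}{\sigma(R)h(R)}\in\Big(0,\frac{1+T^2}{n-1}\Big],\qquad
 \varphi(r_0)^2=\gamma\,\varphi(R)^2.
\end{equation}
The bounds on $\gamma$ follow from Lemma~\ref{lem:radial}(iii) and (iv). Put
\begin{equation}\label{eq:FG}
\begin{gathered}
 F=\max\{\varphi,\varphi(r_0)\},\qquad \psi=F^2-\varphi(r_0)^2,\\
 G=\E_F-\sigma(R)\dv(\psi\partial_r),\qquad
 \delta=\int_{B(r_0)}(\E_F-\E)\dd v.
\end{gathered}
\end{equation}
Thus $\delta$ is the energy added by the truncation.

\begin{lemma}\label{lem:G}
The function $G$ crosses at $R$, and
\begin{equation}\label{eq:Glower}
 G(r)\ge\frac{(n-3)\sigma(R)\varphi(R)^2}{T}\Big(1-\frac{\lambda(r)}{\lambda(R)}\Big)\qquad\text{for }r_0<r<R.
\end{equation}
Moreover,
\begin{equation}\label{eq:delta}
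 \delta\le\frac{\omega\gamma\,\varphi(R)^2\lambda(r_0)^{n-2}}{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
For $r<r_0$ we have $G=\E_F>0$. For $r>r_0$,
\[
 G=\E\,(1-\lambda\beta),\qquad
 \beta:=\sigma(R)\,\frac m{\lambda\E}\Big(1-\frac{\varphi(r_0)^2h}m\Big),
\]
and $\beta$ is positive and increasing there by Lemma~\ref{lem:radial}. By \eqref{eq:ode} and \eqref{eq:gamma},
\[
 G(R)=\varphi(R)^2\big(\sigma'(R)+\gamma\sigma(R)h(R)\big)=0,
\]
so $\beta(R)=1/\lambda(R)$. Hence $G$ crosses at $R$, and $G\ge\E(R)(1-\lambda/\lambda(R))$ on $(r_0,R)$. The identity $G(R)=0$ also gives
\[
 \E(R)\ge\sigma(R)\varphi(R)^2(1-\gamma)h(R)\ge(n-3)\sigma(R)\varphi(R)^2/T,
\]
which proves \eqref{eq:Glower}. Finally, \eqref{eq:Eball} and $\dv(\sigma\partial_r)=(n-1)\lambda^{-2}-\sigma^2$ yield
\[
 \delta=\varphi(r_0)^2\int_{B(r_0)}\sigma^2\dd v\le\omega\,\varphi(r_0)^2\int_0^{r_0}\lambda^{n-3}\lambda'\dd r,
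\]
where we used $\lambda\sigma\le1\le\lambda'$. This is \eqref{eq:delta}.
\end{proof}

\section{A density estimate}\label{sec:density}

In this section $\Omega$ is smooth, bounded and mean convex, and $D=\HH^n\setminus\Omega$. For a unit vector $e$, let $\Delta_ef=\Delta f-\nabla^2f(e,e)$ be the trace of the Hessian on $e^\perp$.

Mean convexity enters only through the following minimum principle; compare White's $(m,h)$ sets \cite{White}.

\begin{lemma}\label{lem:min}
If $f$ is $C^2$ and $f|_D$ has a local minimum at $z$, then $\Delta_ef(z)\ge0$ for some unit vector $e$.
\end{lemma}

\begin{proof}
This is clear at interior points of $D$. If $z\in\Sigma$, then $\partial_\nu f(z)\ge0$ and $\Delta_\Sigma f(z)\ge0$. Hence $\Delta_\nu f=\Delta_\Sigma f+H\partial_\nu f\ge0$ at $z$.
\end{proof}

We apply it to potentials with kernel
\[
 k(d)=\int_d^\infty\lambda(t)^{2-n}\dd t.
\]
This is a hyperbolic version of the Riesz kernels used by Harvey--Lawson \cite[Section~10]{HL} for $p$-plurisubharmonic functions.

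\begin{proposition}\label{prop:density}
Let $\eta\ge0$ be a compactly supported $C^1$ function. Let $U$ be a radial $C^2$ function with $\Delta_eU\le\eta$ in $B(R)$ for all unit vectors $e$. Then for every $p\in D\cap B(R)$, with $k_p=k(\dist(p,\cdot))$,
\[
 \frac{(n-1)\omega}{2n}\big(U|_{S(R)}-U(p)\big)\le\int_\Sigma k_p\,\eta\dd\mu+\int_Dk_p\,|\nabla\eta|\dd v.
\]
\end{proposition}

\begin{proof}
Let $\mu_\eta$ be the sum of the measures $\eta\dd\mu$ on $\Sigma$ and $|\nabla\eta|\dd v$ on $D$, and put $c=(n-1)\omega/(2n)$. Take a smooth nondecreasing function $\vartheta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Set
\[
 k^{(j)}(d)=\int_d^\infty\vartheta(jt)\lambda(t)^{2-n}\dd t,\qquad
 W_j(z)=\int k^{(j)}(\dist(z,y))\dd\mu_\eta(y).
\]
Then $W_j$ is smooth and nonnegative. Write $y=\exp_z(d\,\xi)$ with $|\xi|=1$. Applying $\Delta_e$ in the variable $z$ to $k^{(j)}(\dist(z,y))$ gives
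\[
 -j\vartheta'(jd)\lambda(d)^{2-n}\big(1-\langle\xi,e\rangle^2\big)
 -(n-1)\vartheta(jd)\lambda'(d)\lambda(d)^{1-n}\langle\xi,e\rangle^2.
\]
Therefore
\begin{equation}\label{eq:DeW}
 -\Delta_eW_j(z)\ge(n-1)\int_{\{d\ge1/j\}}\frac{\langle\xi,e\rangle^2}{\lambda(d)^{n-1}}\dd\mu_\eta(y).
\end{equation}

Since $\Sigma$ is smooth and compact, every $z\in D$ lies on the boundary of an open ball disjoint from $\overline\Omega$, with radius independent of $z$. Let $\Gamma_j$ be the set of directions $\xi$ whose geodesic stays in this ball for $0<t\le1/j$. The sets $\Gamma_j$ are spherical caps that increase to a hemisphere, at a rate independent of $z$.

For $\xi\in\Gamma_j$, let $\ell\in(1/j,\infty]$ be the first positive time at which the geodesic meets $\Sigma$. Until then it lies in $D$, and
\[
 \eta(z)\le\frac{\|\nabla\eta\|_\infty}j+\int_{1/j}^{\ell}|\nabla\eta|(\exp_zt\xi)\dd t+\eta(\exp_z\ell\xi),
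\]
where the last term is $0$ if $\ell=\infty$. Multiply by $\langle\xi,e\rangle^2$ and integrate over $\Gamma_j$. For the middle term use polar coordinates about $z$. For the last term use the area formula: the map $y\mapsto\xi$ has Jacobian at most $\lambda(d)^{1-n}$ on $\Sigma$. Together these two terms contribute at most the integral in \eqref{eq:DeW}. The integral of $\langle\xi,e\rangle^2$ over any hemisphere is $\omega/(2n)$, so
\[
 \Delta_eW_j(z)\le-c\,\eta(z)+o(1)\qquad(j\to\infty),
\]
uniformly in $z\in D$ and $e$.

Fix $\epsilon>0$. Since $\Delta_e\cosh r=(n-1)\cosh r$, for large $j$ the function $f=W_j+cU-\epsilon\cosh r$ satisfies $\Delta_ef<0$ on $D\cap B(R)$ for all $e$. By Lemma~\ref{lem:min}, its minimum over $D\cap\overline{B(R)}$ is attained on $S(R)$. Hence
\[
 W_j(p)+cU(p)\ge c\,U|_{S(R)}-\epsilon\cosh R.
\]
Now use $k^{(j)}\le k$ and let $\epsilon\to0$.
\end{proof}

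\section{Proof of the main theorems}\label{sec:proof}

In both proofs, $R$ is the radius of $\Omega^*$, so that $|S(R)|=|\Sigma|$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $F=\varphi$ and let $O$ be a $\varphi$-center. Define a radius $s$ and an angular weight $w$ by
\[
 \varphi(s)^2|S(s)|=\tr M=\int_\Sigma\varphi^2\dd\mu,\qquad
 w(\theta)=\frac{\langle M\theta,\theta\rangle}{\tr M}.
\]
Then $0\le w\le1$, and $w$ has mean $1/n$ on $\mathbb S^{n-1}$. Let $\widetilde\E=nw(\varphi')^2+n(1-w)\varphi^2/\lambda^2$. Its spherical mean is $\E$, so \eqref{eq:trialn} and \eqref{eq:Eball} give
\begin{equation}\label{eq:A1}
 \bar\sigma_n(\Omega)\tr M\le\int_\Omega\widetilde\E\dd v=\sigma(s)\tr M+[\widetilde\E]_s.
\end{equation}

Fix $\varepsilon\in\{0,1\}$ and put $c(\theta)=c_1w+c_2(1-w)>0$, with $c_1<c_2$ from Lemma~\ref{lem:two}. Apply the divergence theorem to $c(\theta)\varphi^2\partial_r$ and use $\tr(M^2)\ge(\tr M)^2/n$. This gives
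\begin{align*}
 \int_\Omega c\,m\dd v\le\int_\Sigma c\,\varphi^2\dd\mu
 &=c_2\tr M-(c_2-c_1)\frac{\tr(M^2)}{\tr M}\\
 &\le\Big(c_2-\frac{c_2-c_1}n\Big)\tr M=\int_{B(s)}c\,m\dd v.
\end{align*}
Thus $[cm]_s\le0$. By Lemma~\ref{lem:two}, the function
\[
 \widetilde\E-\varepsilon\sigma(s)(\varphi^2)'-cm=w(\Psi_1-c_1m)+(1-w)(\Psi_2-c_2m)
\]
crosses at $s$. Hence \eqref{eq:cross} yields
\begin{equation}\label{eq:A2}
 [\widetilde\E]_s\le\varepsilon\sigma(s)[(\varphi^2)']_s,
\end{equation}
with equality only if $\Omega=B(s)$.

With $\varepsilon=0$, \eqref{eq:A1} and \eqref{eq:A2} give
\begin{equation}\label{eq:A3}
 \bar\sigma_n(\Omega)\le\sigma(s),\qquad\text{with equality only if }\Omega=B(s).
\end{equation}
Since $\sigma$ decreases, this settles the case $s\ge R$. If $s<R$, take $\varepsilon=1$ and apply Lemma~\ref{lem:layer}. We obtain
\[
 \bar\sigma_n(\Omega)\le\sigma(s)\Big(2-\frac{|S(R)|}{|S(s)|}\Big)\le\frac{|S(s)|\,\sigma(s)}{|S(R)|}<\sigma(R),
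\]
using $2-x\le1/x$ and Lemma~\ref{lem:radial}(iii). This proves \eqref{eq:A} and shows that equality requires a ball. Conversely, balls give equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $n\ge5$ and assume $\bar\sigma_{n-1}(\Omega)\ge\sigma(R)$. We must show that $\Omega$ is a ball. Use the notation \eqref{eq:gamma}--\eqref{eq:FG}, let $O$ be an $F$-center, and put $D=\HH^n\setminus\Omega$.

\smallskip\noindent
\emph{Step 1: it suffices to show that $B(r_0)\subset\Omega$.} Define
\[
 \mathcal L:=\sigma(R)\int_\Sigma\psi\,\big(1-\langle\partial_r,\nu\rangle\big)\dd\mu+\int_{\Omega\triangle B(R)}|G|\dd v\ \ge0.
\]
By \eqref{eq:Eball}, $\int_{B(R)}G\dd v=\delta+\sigma(R)\varphi(r_0)^2|\Sigma|$. Since $G$ crosses at $R$, \eqref{eq:cross} and the divergence theorem give
\begin{equation}\label{eq:L}
 \mathcal L=\delta+\sigma(R)\int_\Sigma F^2\dd\mu-\int_\Omega\E_F\dd v\le\delta,
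\end{equation}
where the inequality follows from \eqref{eq:trialn1}.

Suppose $B(r_0)\subset\Omega$. Then $F=\varphi$ on $\Sigma$, so $O$ is also a $\varphi$-center. The identity in \eqref{eq:L} becomes $\mathcal L=\sigma(R)\int_\Sigma\varphi^2\dd\mu-\int_\Omega\E\dd v$, which is nonpositive by \eqref{eq:trialn1} for $\varphi$. Hence $\mathcal L=0$ and $\Omega=B(R)$.

From now on we assume that there is a point $p\in D\cap B(r_0)$, and derive a contradiction.

\smallskip\noindent
\emph{Step 2: the density estimate on a shell.} Let $a$ be a number, to be chosen in Step~4, with
\begin{equation}\label{eq:a}
 \frac14\le a<1,\qquad a^2\ge\frac{1+T^2}{n-1}\Big(1+\frac{T^2}{n-1}\Big)^2.
\end{equation}
By \eqref{eq:gamma} and Lemma~\ref{lem:radial}(ii), we have $\gamma\le a^2$ and $\tanh r_0\le n\varphi(r_0)\le aT$. Put
\[
 x=\frac{\lambda(r)}{\lambda(R)},\qquad P=(x-a)_+,\qquad Q=(1-x)_+,\qquad b=1-a.
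\]
On the shell $\{a<x<1\}$ we have $P+Q=b$. Also $\varphi\ge x\varphi(R)$ there, because $\varphi/\lambda$ decreases. So on the shell $r>r_0$ and
\begin{equation}\label{eq:psi}
 \psi\ge\varphi(R)^2(x^2-a^2)\ge2aP\,\varphi(R)^2.
\end{equation}
Furthermore, $\lambda(r-r_0)=\lambda'(r_0)\big(\lambda(r)-\lambda'(r)\tanh r_0\big)\ge\lambda'(r_0)\lambda(R)P$. Since
\[
 k(d)\le\frac1{\lambda'(d)}\int_d^\infty\lambda^{2-n}\lambda'\dd t=\frac{\tanh d}{n-3}\lambda(d)^{2-n},
\]
it follows that on the shell
\begin{equation}\label{eq:kp}
 k_p\le k(r-r_0)\le\frac T{n-3}\big(\lambda'(r_0)\lambda(R)P\big)^{2-n}.
\end{equation}

Let $U=\chi(x)$, where $\chi(0)=0$ and $\chi'=P^{n+1}Q^2$. Then
\[
 U(p)=0,\qquad U|_{S(R)}=\frac{2b^{n+4}}{(n+2)(n+3)(n+4)}.
\]
On the shell $|\nabla x|\le1/T$, and the eigenvalues $x$ and $|\nabla x|^2/x$ of $\nabla^2x$ are at most $1/(xT^2)$. Moreover $\chi''\le(n+1)P^nQ^2$ and $\chi'/x\le P^nQ^2$. Hence
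\[
 \Delta_eU\le\eta:=2nT^{-2}P^nQ^2
\]
for all unit vectors $e$. Proposition~\ref{prop:density} and \eqref{eq:kp} now give
\begin{equation}\label{eq:Jlower}
 \frac{(n-1)\,\omega\,b^{n+4}}{n(n+2)(n+3)(n+4)}\le\frac{2n}{(n-3)T}\big(\lambda'(r_0)\lambda(R)\big)^{2-n}J,
\end{equation}
where
\[
 J:=\int_\Sigma P^2Q^2\dd\mu+\int_DPQ\,|nQ-2P|\,|\nabla x|\dd v.
\]

\smallskip\noindent
\emph{Step 3: $J$ is controlled by $\mathcal L$.} The field $P^2Q^2\partial_r$ has compact support and divergence at least $2PQ(Q-P)|\nabla x|$. The outer normal of $D$ is $-\nu$, so
\[
 \int_\Sigma P^2Q^2\langle\partial_r,\nu\rangle\dd\mu\le\int_D2PQ(P-Q)|\nabla x|\dd v.
\]
Let $N=\max\{4,(n-2)/4\}$. On the shell,
\[
 P\big(|nQ-2P|+2P-2Q\big)\le\max\{(n-2)PQ,\,4P^2\}\le Nb^2.
\]
Consequently
\[
 J\le\int_\Sigma P^2Q^2\big(1-\langle\partial_r,\nu\rangle\big)\dd\mu+\frac{Nb^2}T\int_{D\cap\{a<x<1\}}Q\dd v.
\]
From $PQ^2\le4b^3/27$, $b\le3a$ and \eqref{eq:psi} we get
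\[
 P^2Q^2\le\frac{2b^2}9\,\frac\psi{\varphi(R)^2}\le\frac{Nb^2}{n-3}\,\frac{\psi}{\varphi(R)^2}.
\]
We bound the volume term by \eqref{eq:Glower}. Then \eqref{eq:L}, \eqref{eq:delta} and $\lambda\lambda'\sigma\ge1$ give
\[
 J\le\frac{Nb^2\,\mathcal L}{(n-3)\sigma(R)\varphi(R)^2}
 \le\frac{Nb^2\,\omega\,a^2\,\lambda(r_0)^{n-2}\lambda(R)\lambda'(R)}{(n-2)(n-3)}.
\]
Insert this in \eqref{eq:Jlower} and use $\tanh r_0\le aT$. The result is
\begin{equation}\label{eq:final}
 \frac{b^{n+2}}{a^n}(\cosh R)^{n-4}\le C_n:=\frac{2n^2N(n+2)(n+3)(n+4)}{(n-1)(n-2)(n-3)^2}.
\end{equation}

\smallskip\noindent
\emph{Step 4: choice of $a$.} Let $n\ge12$. Then $N/(n-3)\le4/9$, so
\[
 C_n\le2n^2\cdot\frac49\cdot\frac{14\cdot15\cdot16}{11\cdot10\cdot9}<3.1\,n^2.
\]
Put $\tau=T^2\in(0,1)$ and $a=\frac4{25}(2+\tau)$. Condition \eqref{eq:a} holds, because
\[
 \frac{1+\tau}{11}\Big(1+\frac\tau{11}\Big)^2\le\frac{(1+\tau)(1+\tau/5)}{11}\le\frac{(2+\tau)^2}{40}\le a^2.
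\]
We have $b>1/2$ and $b/a=(17/4-\tau)/(2+\tau)\ge2-\tau$. Since $n-4\ge2n/3$, we also have $(\cosh R)^{n-4}\ge(1-\tau)^{-n/3}$. The arithmetic--geometric mean inequality for $1-\tau,\frac12,\frac12$ gives $(2-\tau)^3\ge\frac{27}4(1-\tau)$. Thus \eqref{eq:final} implies
\[
 \frac14\Big(\frac{27}4\Big)^{n/3}<3.1\,n^2.
\]
For $n=12$ the left side exceeds $518$ and the right side is $446.4$. When $n$ increases by one, the left side grows by a factor greater than $1.8$ and the right side by a factor less than $1.2$. So we have a contradiction for every $n\ge12$.

If $5\le n\le11$, then $a=9/10$ satisfies \eqref{eq:a}, since $\frac12(\frac54)^2<0.81$. In this case \eqref{eq:final} fails as soon as
\[
 (\cosh R)^{n-4}>100\cdot9^n\,C_n.
\]
As $|\Sigma|=\omega(\sinh R)^{n-1}$, this is the explicit area threshold.
\end{proof}

\section{Two further inequalities}\label{sec:further}

We first extend Brock's Euclidean inequality \cite{Brock} to $\HH^n$. The corresponding bounds for $\sigma_1$ and $\bar\sigma_{n-1}$ are due to Binoy--Santhanam \cite{BS} and Verma \cite{Verma}.

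\begin{proposition}\label{prop:brock}
Let $n\ge3$, let $\Omega\subset\HH^n$ be any bounded Lipschitz domain, and let $|B(\rho)|=|\Omega|$. Then $\bar\sigma_n(\Omega)\le\sigma_1(B(\rho))$, with equality exactly for geodesic balls.
\end{proposition}

\begin{proof}
The proof of \eqref{eq:A3} did not use \eqref{eq:ball}. With $s$ as there, we argue as in \cite{BS}. Since $m(\rho)-m$ crosses at $\rho$,
\[
 \int_{B(s)}m\dd v=\int_\Sigma\varphi^2\dd\mu\ge\int_\Omega m\dd v\ge\int_{B(\rho)}m\dd v.
\]
So $s\ge\rho$, and the claim follows from \eqref{eq:A3} because $\sigma$ decreases.
\end{proof}

Finally, in high dimensions the outward-minimizing hypothesis in the Euclidean inequality of \cite{GWZ} can be replaced by positivity of the mean curvature.

\begin{proposition}\label{prop:euclid}
Let $n\ge12$ and let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with $H>0$. Then
\[
 \sigma_1(\Omega)\le\bar\sigma_{n-1}(\Omega)\le\Big(\frac{\omega}{|\partial\Omega|}\Big)^{1/(n-1)}.
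\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:B} and $\lambda\sigma\le1$, the stated inequality holds for smooth bounded mean convex domains in $\HH^n$. It is scale invariant, so it also holds in curvature $-\epsilon^2$. The metrics $(1-\epsilon^2|y|^2/4)^{-2}|\mathrm dy|^2$ have this curvature and converge smoothly on $\overline\Omega$ to the Euclidean metric as $\epsilon\to0$. For small $\epsilon$, the domain $\Omega$ is mean convex in these metrics. The boundary area converges, and so do the eigenvalues by the min--max principle.
\end{proof}

\end{document}
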